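\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ed}{{\rm d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\II}{\mathfrak I}
\newcommand{\Igen}{\mathfrak I^{\rm gen}_{\rm d}}
\newcommand{\Ifs}{\mathfrak I_{\rm fs}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Relative universality of Sabbah's deformation]{On the relative universality of Sabbah's integrable deformation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connection in Birkhoff normal form have a diagonalizable pole part with repeated eigenvalues. Under a non-resonance condition, C.\,Sabbah constructed a distinguished integrable deformation of it. G.\,Cotti proved that this deformation is universal within a maximal class, and that the class contains the generic deformations of diagonal type. We give a short proof of Cotti's theorem. A deformation is encoded by one matrix-valued function, its potential, and two consecutive Taylor coefficients of one commutator equation show that a generic potential is determined by its diagonal. The initial value property of the generalized Darboux--Egoroff equations, on which the original proof rests, follows as a corollary. We also make explicit a normalization of bases which the theorem requires.
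\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1.\ \ {\bf Birkhoff normal forms and their integrable deformations.}
In Poincar\'e rank one, a solution of a Riemann--Hilbert--Birkhoff problem is a linear system
\begin{equation}\label{sys}
\frac{dY}{dz}=\Big(A_o+\frac{B_o}{z}\Big)Y,\qquad A_o,B_o\in M(n,\C),
\end{equation}
or equivalently the connection $\nabla^o=\ed-(A_o+B_o/z)\,\ed z$ on the trivial bundle over $\mathbb P^1$. An integrable deformation of $\nabla^o$ over a pointed complex manifold $(X,x_o)$ can be written, near $x_o$, as a flat connection $\nabla=\ed+\Omega$ with
\begin{equation}\label{nf}
\Omega=-\Big(A(x)+\frac{B_o}{z}\Big)\ed z-z\,C(x),\qquad A(x_o)=A_o.
\end{equation}
Here the \emph{pole part} $A$ is a matrix of holomorphic functions, and the \emph{deformation part} $C$ is a matrix of holomorphic 1-forms on $X$.

\medskip
\noindent{\bf Question:} Which integrable deformations of $\nabla^o$ are pull-backs of a single one?

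\medskip
\noindent 1.2.\ \ {\bf The theorems of Malgrange--Jimbo--Miwa--Ueno, of Sabbah, and of Cotti.}
If $A_o$ has $n$ distinct eigenvalues, all of them are. By the work of M.\,Jimbo, T.\,Miwa, K.\,Ueno and of B.\,Malgrange \cite{JMU81,Mal83a,Mal83b,Mal86}, there is then a universal deformation, whose parameters are the eigenvalues of the pole part.

If some eigenvalues coincide, a universal deformation need not exist; see \cite{Her21} for rank two. Following the analysis of coalescing eigenvalues in \cite{CDG19}, C.\,Sabbah \cite{Sab21} showed that a deformation parametrized by the eigenvalues still exists when $A_o$ is diagonalizable and $B_o$ satisfies a condition of partial non-resonance. The construction starts from a suitable eigenbasis $P$ of $A_o$, which we call \emph{admissible}. In both cases we denote the resulting deformation by $\nabla^P$.

G.\,Cotti \cite[Th.\,4.30]{Cot21c} proved that $\nabla^P$, which he denotes by $\nabla^{\rm JMUMS}$, is universal in a relative sense. There is a unique maximal class $\II_P$ of deformations induced by $\nabla^P$, each of them is induced through exactly one germ of map, and
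\begin{equation}\label{sandwich}
\Igen(\nabla^o,P)\subseteq\II_P\subseteq\Ifs(\nabla^o).
\end{equation}
On the right are the deformations which are formally diagonal at $z=\infty$. On the left are those of \emph{generic diagonal type}: $A$ and $C$ are holomorphically diagonalizable, and the eigenvalues of $A$ have distinct differentials at $x_o$. The letter $P$ records the normalization that $C(x_o)$ is diagonal in the basis $P$. The substance of the theorem is the left inclusion.

\medskip
\noindent 1.3.\ \ {\bf Results.}
We give a new proof of all the assertions of this theorem, restated below as Theorem \ref{main}. Write $C=\ed K$ with $K(x_o)=0$. Flatness implies
\[
\big[A_o+K+[K,B_o],\,\ed K\big]=0 .
\]
By the inverse function theorem, exactly one pull-back of $\nabla^P$ has a potential $\wt K$ with the same diagonal as $K$. Suppose that $\nabla\in\Igen(\nabla^o,P)$ and that $K-\wt K$ starts with a term $N$ of degree $m$; then $m\geqslant2$. In degree $m$, the equation says that $N$ commutes with $A_o$. In degree $m+1$, it gives
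\[
(\ell_i-\ell_j)(m-1+b_i-b_j)\,N_{ij}=0,
\]
where the $\ell_i$ are the differentials of the eigenvalues and $b_i=(B_o)_{ii}$. For the entries which remain, genericity and non-resonance say that the first two factors are not zero. Hence $K=\wt K$.

We quote only the two published results which are needed to state the theorem: the normal form \eqref{nf}, and the existence of $\nabla^P$. No uniqueness or universality property of $\nabla^P$ is assumed, even when the eigenvalues of $A_o$ are distinct.

\begin{rem}
The argument compares with earlier work as follows.
\begin{enumerate}
\item The only previous proof known to us is that of \cite{Cot21c}. It passes to a frame in which $A$ is diagonal. After two normalizations and an application of de Rham's division lemma (Theorems 4.15, 4.18 and 4.22 there), it reaches the generalized Darboux--Egoroff equations. It then proves that their solutions are determined by the initial value (Theorem 4.27 there, extending lemmas of \cite{Cot21a,Cot21b}). This is an induction over all mixed partial derivatives, with three cases at each order and linear systems of growing size. Our proof also compares Taylor coefficients, but it stays in the frame \eqref{nf}, and Lemmas \ref{linear} and \ref{rigid} replace all these steps.
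\item The potential and its equation are due to Malgrange \cite{Mal83a,Mal86}. In \cite[App.\,A]{Cot21c} they are used for regular $A_o$ and for examples of rank two.
\item The idea of finding the base change by matching $n$ entries of the potential appears in the unfolding theorem of C.\,Hertling and Yu.\,Manin \cite[proof of Th.\,2.5]{HM04}, who match a column. Their uniqueness argument needs a generation condition which, for deformations of a single connection, means that $A_o$ is regular. What we add is the uniqueness argument for non-regular $A_o$.
\item Sabbah \cite[Sec.\,1]{Sab21} proves, by means of Stokes torsors, a pull-back theorem for families endowed with a formal isomorphism to a model. We do not use it.
\end{enumerate}
\end{rem}

\begin{rem}\label{basis}
In \cite{Cot21c} the left inclusion in \eqref{sandwich} is written without reference to $P$. The normalization enters in the proof, which writes $\nabla^o$ in the same basis for the two deformations being compared. We show that every deformation of generic diagonal type satisfies it for some admissible $P$. It does so for every admissible $P$ unless two indices have both the same eigenvalue of $A_o$ and the same $b_i$. In that remaining case the normalization cannot be omitted, as an example in Appendix \ref{app} shows.
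\end{rem}

\noindent 1.4.\ \ {\bf Structure of the paper.}
Section \ref{sec2} contains the definitions and the two quoted results. In Section \ref{sec3} we prove the two lemmas and the theorem, and we deduce the initial value property of the generalized Darboux--Egoroff equations. Appendix \ref{app}, which the proof does not use, discusses the normalizations at the base point.

\section{Integrable deformations and their potentials}\label{sec2}

We write $M'$ for the diagonal part of a matrix $M$. Local coordinates on $X$ are centered at $x_o$. If $M$ is a matrix of power series in these coordinates, $M_m$ denotes its homogeneous part of degree $m$.

\subsection{Families of Riemann--Hilbert--Birkhoff problems}

\begin{defn}\label{defdef}
Let $D\subset\mathbb P^1$ be a disc around $\infty$. An \emph{integrable deformation} of $\nabla^o$ over $(X,x_o)$ consists of a holomorphic vector bundle on $D\times X$, a flat connection $\nabla$ on it with a pole of Poincar\'e rank one along $\{\infty\}\times X$, and an identification of the restriction to $D\times\{x_o\}$ with $\nabla^o$. We say that $\wt\nabla$ \emph{induces} $\nabla$ through a holomorphic map $\varphi$ of the pointed bases if $\nabla\cong\varphi^*\wt\nabla$.
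\end{defn}

Deformations and maps are taken as germs at the base point. As in \cite[Def.\,2.3]{HM04}, isomorphisms respect the identifications with $\nabla^o$. The class of all integrable deformations is denoted by $\II(\nabla^o)$.

\begin{thm}[{\cite{Mal83a}, \cite[Th.\,VI.2.1]{Sab07}}]\label{thnf}
Near $x_o$, an integrable deformation has a unique frame which extends the given frame of $\nabla^o$ and in which its connection matrix has the form \eqref{nf}.
\end{thm}

Sorting $\ed\Omega+\Omega\wedge\Omega=0$ by powers of $z$, we get
\[
\ed C=0,\qquad C\wedge C=0,\qquad [A,C]=0,\qquad \ed A=C+[C,B_o].
\]
The \emph{potential} of $\nabla$ is the matrix $K$ with $\ed K=C$ and $K(x_o)=0$. Put $\nu(M):=M+[M,B_o]$. Then $A=A_o+\nu(K)$, and so
\begin{equation}\label{pf}
[A_o+\nu(K),\,\ed K]=0.
\end{equation}
The potential determines $\Omega$, and the form \eqref{nf} is preserved by pull-back. By the uniqueness in Theorem \ref{thnf}, deformations $\nabla,\wt\nabla$ with potentials $K,\wt K$ therefore satisfy
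\begin{equation}\label{crit}
\nabla\cong\varphi^*\wt\nabla\quad\Longleftrightarrow\quad K=\wt K\circ\varphi .
\end{equation}

\subsection{The deformation of Jimbo--Miwa--Ueno, Malgrange, and Sabbah}\label{secP}

\begin{defn}
A basis $P$ of $\C^n$ is \emph{admissible} if, in this basis, $A_o=\diag(u_o^1,\dots,u_o^n)$, and if for all $i\neq j$ with $u_o^i=u_o^j$ we have
\[
(\star)\quad (B_o)_{ij}=0,\qquad\qquad(\star\star)\quad b_i-b_j\notin\Z\setminus\{0\},
\]
where $b_i:=(B_o)_{ii}$. \emph{Property PNR} is the existence of an admissible basis.
\end{defn}

Following \cite{Cot21c}, we assume from now on that one of the following holds:
\begin{enumerate}
\item[(I)] $A_o$ has $n$ distinct eigenvalues;
\item[(II)] $A_o$ is diagonalizable and Property PNR holds.
\end{enumerate}
In Case I every eigenbasis is admissible, so (I) is a special case of (II).

Let $\pi$ be the projection of $M(n,\C)$ onto $\ker{\rm ad}\,A_o$ along ${\rm im}\,{\rm ad}\,A_o$. In an eigenbasis of $A_o$, it erases the entries $(i,j)$ with $u_o^i\neq u_o^j$. For all $M$, and for all $N$ commuting with $A_o$, we have
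\begin{equation}\label{pi}
\pi[A_o,M]=0,\qquad \pi N=N,\qquad \pi[N,M]=[N,\pi M].
\end{equation}

\begin{rem}\label{adm}
Condition $(\star)$ says that $\pi B_o$ is diagonal, that is, $\pi B_o=B_o'$. Condition $(\star\star)$ then involves only the joint eigenvalues $(u_o^i,b_i)$ of $A_o$ and $\pi B_o$, which do not depend on the basis. Under Property PNR, the admissible bases are thus exactly the common eigenbases of $A_o$ and $\pi B_o$. If the pairs $(u_o^i,b_i)$ are distinct, there is only one, up to order and scaling.
\end{rem}

For $u\in\C^n$ put $\Lambda(u):=\diag(u^1,\dots,u^n)$.

\begin{thm}[{\cite{JMU81,Mal83b,Mal86} in Case I, \cite[Th.\,4.9]{Sab21} in Case II}]\label{thex}
Write all matrices in an admissible basis $P$. There is an off-diagonal matrix $\Gamma(u)$, holomorphic near $u_o$, such that
\begin{equation}\label{jmums}
-\ed(z\Lambda)-\big(B_o'+[\Gamma,\Lambda]\big)\frac{\ed z}{z}-[\Gamma,\ed\Lambda]
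\end{equation}
is the matrix of an integrable deformation $\nabla^P$ of $\nabla^o$ over $(\C^n,u_o)$. A gauge transformation which is formal in $z^{-1}$ and holomorphic in $u$ takes \eqref{jmums} to $-\ed(z\Lambda)-B_o'\,\ed z/z$.
\end{thm}

To bring \eqref{jmums} to the form \eqref{nf}, consider any flat connection matrix $-\ed(z\Delta)-\mathcal B\,\ed z/z-\omega$, where the functions $\Delta,\mathcal B$ and the 1-form $\omega$ live on $X$. Flatness gives $\ed\omega=\omega\wedge\omega$, so we can solve $\ed G=\omega G$ with $G(x_o)=\Id$. The gauge transformation $G$ removes $\omega$, and flatness then makes $G^{-1}\mathcal BG$ constant. We obtain the form \eqref{nf}, with
\begin{equation}\label{gauge}
A=G^{-1}\Delta\,G,\qquad C=G^{-1}\,\ed\Delta\;G .
\end{equation}
In particular, the potential $K^P$ of $\nabla^P$ satisfies
\begin{equation}\label{dKP}
\ed_{u_o}K^P=\ed\Lambda .
\end{equation}

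\subsection{Deformations of generic d-type and of fs-type}

\begin{defn}[\cite{Cot21c}]
A deformation $\nabla\in\II(\nabla^o)$ is
\begin{itemize}
\item of \emph{generic diagonal type} (generic d-type) if $A$ and $C$ are holomorphically diagonalizable near $x_o$, and the eigenvalues $f_1,\dots,f_n$ of $A$ have pairwise distinct differentials at $x_o$;
\item of \emph{formally simplifiable type} (fs-type) if a formal gauge transformation $\sum_{k\geqslant0}\Phi^{(k)}(x)z^{-k}$ takes $\Omega$ to $-\ed(z\Delta)-\beta\,\ed z/z$, with $\Delta(x)$ holomorphic and diagonal, and $\beta$ constant and diagonal. The $\Phi^{(k)}$ are holomorphic on a common neighborhood of $x_o$, and $\Phi^{(0)}$ is invertible.
\end{itemize}
These classes are denoted by $\Igen(\nabla^o)$ and $\Ifs(\nabla^o)$.
\end{defn}

We call $\nabla$ \emph{adapted} to $P$ if $C(x_o)$, or equivalently $K_1$, is diagonal in the basis $P$. The elements of $\Igen(\nabla^o)$ adapted to $P$ form the class $\Igen(\nabla^o,P)$.

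\section{Relative universality}\label{sec3}

\subsection{The linear part of a generic potential}

\begin{lem}\label{linear}
Let $\nabla\in\Igen(\nabla^o)$, and let $S$ be an invertible holomorphic matrix with $S^{-1}AS=\Delta=\diag(f_1,\dots,f_n)$. The columns of $S(x_o)$ form an admissible basis, and in this basis $K_1=\Delta_1$.
\end{lem}

\begin{proof}
Work in that basis, so that $S(x_o)=\Id$ and $A_o=\Delta(x_o)$. The matrix $S^{-1}CS$ commutes with $\Delta$, whose entries are distinct germs, so it is diagonal. Hence $K_1$ is diagonal. The terms of degree one in $AS=S\Delta$ are
\[
K_1+[K_1,B_o]+[A_o,S_1]=\Delta_1 .
\]
Applying $\pi$, we get $K_1+[K_1,\pi B_o]=\Delta_1$. The diagonal part of this identity is $K_1=\Delta_1$, and what remains is $[\Delta_1,\pi B_o]=0$. The entries of $\Delta_1$ are distinct, so $\pi B_o$ is diagonal. By Remark \ref{adm} the basis is admissible.
\end{proof}

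\subsection{A generic potential is determined by its diagonal}

\begin{lem}\label{rigid}
Work in an admissible basis. Let $K$ and $\wt K$ be formal power series solutions of \eqref{pf}, without constant term, such that $K'=\wt K'$. Assume that
\begin{enumerate}
\item[(a)] $A_o$ has distinct eigenvalues, or
\item[(b)] $K_1=\wt K_1=\diag(\ell_1,\dots,\ell_n)$, with pairwise distinct linear forms $\ell_i$.
\end{enumerate}
Then $K=\wt K$.
\end{lem}

\begin{proof}
Contract \eqref{pf} with the Euler field $\sum_a x^a\partial/\partial x^a$, which turns $\ed K$ into $\sum_q qK_q$. In degree $r$ we find
\begin{equation}\label{rec}
r\,[A_o,K_r]+\sum_{\substack{p+q=r\\ p,q\geqslant1}}q\,[\nu(K_p),K_q]=0,
\end{equation}
and likewise for $\wt K$. Suppose that $K\neq\wt K$, and let $m$ be the least degree for which $N:=K_m-\wt K_m$ is not zero. By assumption $N'=0$. Subtracting the two equations \eqref{rec} for $r=m$ gives
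\[
[A_o,N]=0 .
\]
A non-zero entry $N_{ij}$ must therefore have $i\neq j$ and $u_o^i=u_o^j$. This settles case (a).

In case (b) we have $m\geqslant2$. Subtracting the two equations for $r=m+1$ gives
\[
(m+1)\,[A_o,K_{m+1}-\wt K_{m+1}]+m\,[\nu(K_1),N]+[\nu(N),K_1]=0 .
\]
Both $K_1$ and $N$ commute with $A_o$. By \eqref{pi} and $(\star)$, we have $\pi\nu(K_1)=K_1$ and $\pi\nu(N)=N+[N,B_o']$. Applying $\pi$ to the last equation, we obtain
\[
m\,[K_1,N]+\big[N+[N,B_o'],\,K_1\big]=0,
\]
whose $(i,j)$ entry is
\[
(\ell_i-\ell_j)(m-1+b_i-b_j)\,N_{ij}=0 .
\]
If $i\neq j$ and $u_o^i=u_o^j$, the first factor is a non-zero polynomial by (b). The second is a non-zero number by $(\star\star)$, since $m-1\geqslant1$. Thus $N=0$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{$\II$}{I}-universality: Cotti's theorem}

\begin{defn}[\cite{Cot21c}]
Let $\II\subseteq\II(\nabla^o)$. A member of $\II$ is \emph{$\II$-versal} if it induces every member of $\II$. It is \emph{$\II$-universal} if, in addition, the germ of each inducing map is unique.
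\end{defn}

\begin{thm}[{\cite[Th.\,4.30]{Cot21c}}]\label{main}
Let $\nabla^o$ satisfy {\rm(I)} or {\rm(II)}, and let $P$ be an admissible basis.
\begin{enumerate}
\item Every deformation induced by $\nabla^P$ is of fs-type.
\item For any class $\II$, if $\nabla^P$ is $\II$-versal then it is $\II$-universal.
\item Among the classes $\II$ for which $\nabla^P$ is $\II$-universal, there is a unique maximal one, $\II_P$.
\item In Case {\rm I}, $\II_P=\II(\nabla^o)$.
\item In Case {\rm II}, $\Igen(\nabla^o,P)\subseteq\II_P\subseteq\Ifs(\nabla^o)$.
\end{enumerate}
Moreover, every member of $\II_P$ is adapted to $P$. Every deformation of generic d-type belongs to $\II_Q$ for some admissible basis $Q$. If the pairs $(u_o^i,b_i)$ are distinct, then $\Igen(\nabla^o,P)=\Igen(\nabla^o)$.
\end{thm}

\begin{proof}
For point (1), pull back the formal gauge transformation of Theorem \ref{thex}.

Work in the basis $P$. By \eqref{dKP} and the inverse function theorem, $\delta:=(K^P)'$ is a germ of biholomorphism from $(\C^n,u_o)$ to the space of diagonal matrices, pointed at $0$. Given any deformation $\nabla$, with potential $K$, put
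\[
\varphi:=\delta^{-1}\circ K',\qquad \wt K:=K^P\circ\varphi .
\]
Then $\wt K$ is the potential of $\varphi^*\nabla^P$, and $\wt K'=K'$. By \eqref{dKP}, the matrix $\wt K_1$ is diagonal.

If $\nabla^P$ induces $\nabla$ through a map $\psi$, then $K=K^P\circ\psi$ by \eqref{crit}. Taking diagonal parts gives $\psi=\varphi$, which proves point (2). It also gives $K=\wt K$, so $\nabla$ is adapted to $P$.

Let $\II_P$ be the class of all deformations induced by $\nabla^P$. It contains every class for which $\nabla^P$ is versal, and $\nabla^P$ is $\II_P$-universal by (2). This proves point (3).

In Case I, Lemma \ref{rigid}(a) gives $K=\wt K$ for every $\nabla$. This proves point (4).

Let $\nabla\in\Igen(\nabla^o,P)$. The matrices $K_1$ and $\wt K_1$ are diagonal and have the same diagonal part, so they are equal. By Lemma \ref{linear}, $K_1$ is conjugate by a constant matrix to $\diag(\ed_{x_o}f_1,\dots,\ed_{x_o}f_n)$, so its diagonal entries are distinct. Lemma \ref{rigid}(b) gives $K=\wt K$, that is, $\nabla\in\II_P$. Together with (1), this proves point (5).

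Finally, by Lemma \ref{linear} a deformation of generic d-type is adapted to some admissible basis $Q$, and so it belongs to $\II_Q$. If the pairs $(u_o^i,b_i)$ are distinct, it is also adapted to $P$, by Remark \ref{adm}.
\end{proof}

\begin{rem}
It follows that $\Igen(\nabla^o)\subseteq\Ifs(\nabla^o)$. This inclusion is obtained in \cite[Th.\,4.24]{Cot21c} with the help of sectorial asymptotics.
\end{rem}

\subsection{The generalized Darboux--Egoroff equations}

We can now recover the initial value property \cite[Th.\,4.27]{Cot21c}, together with the convergence of formal solutions.

\begin{cor}
Let $\Delta=\diag(f_1,\dots,f_n)$ be holomorphic near $x_o$, with pairwise distinct differentials $\ed_{x_o}f_i$. Let $\beta=\diag(b_1,\dots,b_n)$ be constant, with $b_i-b_j\notin\Z\setminus\{0\}$ whenever $f_i(x_o)=f_j(x_o)$. Then an off-diagonal formal power series solution $F$ of
\[
\ed[F,\ed\Delta]=[F,\ed\Delta]\wedge[F,\ed\Delta],\qquad
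\ed[F,\Delta]=\big[[F,\ed\Delta],\,\beta+[F,\Delta]\big]
\]
converges, and it is determined by $F(x_o)$.
\end{cor}

\begin{proof}
The equations express the flatness of
\[
-\ed(z\Delta)-\big(\beta+[F,\Delta]\big)\frac{\ed z}{z}-[F,\ed\Delta].
\]
Put $A_o:=\Delta(x_o)$ and $B_o:=\beta+[F(x_o),A_o]$. The standard basis $P$ is admissible for this pair. Fix $\Gamma$ as in Theorem \ref{thex}; this choice involves $F$ only through $F(x_o)$. It suffices to show that $F=\Gamma\circ f$, where $f=(f_1,\dots,f_n)$.

The construction \eqref{gauge} gives a formal $G$ and a formal solution $K$ of \eqref{pf} with $K_1=\Delta_1$. As in the proof of point (5), Lemma \ref{rigid} yields $K=K^P\circ\varphi$ for a formal map $\varphi$. Let $G^P$ be the matrix $G$ attached to \eqref{jmums}, and put $H:=(G^P\circ\varphi)\,G^{-1}$. The equality of the pole parts reads $H\Delta=\Lambda(\varphi)H$. Since $H(x_o)=\Id$, its diagonal entries give $\varphi=f$, and its other entries then show that $H$ is diagonal. In the identity
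\[
\ed H=[\Gamma\circ f,\ed\Delta]\,H-H\,[F,\ed\Delta],
\]
the left side is diagonal and the right side is off-diagonal. Hence $H=\Id$ and $[\Gamma\circ f-F,\ed\Delta]=0$. As the forms $\ed f_i$ are distinct, $F=\Gamma\circ f$.
\end{proof}

\appendix
\section{The normalizations at the base point}\label{app}

\subsection{The basis cannot be omitted}
Let
\[
A_o=\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix},\qquad
B_o=\frac12\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix}.
\]
The bases $P=(e_1,e_2,e_3)$ and $Q=(e_1+e_2,\,e_1-e_2,\,e_3)$ are admissible. By \eqref{gauge}, both $\nabla^P$ and $\nabla^Q$ are of generic d-type. If $\nabla^R$ induces $\nabla^Q$, then $\nabla^Q$ is adapted to $R$, so by \eqref{dKP} the vectors of $R$ and of $Q$ span the same three lines. The same holds for $P$. Hence no $\nabla^R$ induces both $\nabla^P$ and $\nabla^Q$.

This remains true if isomorphisms are allowed to change the identification with $\nabla^o$. The three lines are then determined up to $g(\infty)$, where $g(z)$ is an automorphism of $\nabla^o$ holomorphic at $\infty$. A solution of \eqref{sys} in powers of $z^{-1}$ has $y_2$ constant, $y_3=2z\,dy_1/dz$, and
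\[
y_1=\sum_{k\geqslant0}a_kz^{-k},\qquad (k+1)\,a_{k+1}=\big(\tfrac14-k^2\big)a_k .
\]
It diverges unless $a_0=0$. The solutions holomorphic at $\infty$ are thus the constant multiples of $e_2$, and $g(\infty)$ preserves the line $\C e_2$. This line occurs in $P$ and not in $Q$.

\subsection{Forgetting the identification with \texorpdfstring{$\nabla^o$}{the initial connection}}
If the pairs $(u_o^i,b_i)$ are distinct, Theorem \ref{main}(1)--(5) also holds when isomorphisms need not respect the identifications. Only point (2) requires an argument. Let $g=g^{(0)}(x)+g^{(1)}(x)z^{-1}+\cdots$ be a gauge transformation between the pull-backs of \eqref{jmums} by $\varphi$ and by $\psi$. The two leading coefficients of $\ed z$ give
\[
\Lambda(\varphi)\,g^{(0)}=g^{(0)}\Lambda(\psi),\qquad [A_o,g^{(1)}(x_o)]+[B_o,g^{(0)}(x_o)]=0 .
\]
By the first identity, $g^{(0)}(x_o)$ commutes with $A_o$. Applying $\pi$ to the second shows that it commutes with $B_o'$. It is therefore diagonal and invertible, and the diagonal entries of the first identity give $\varphi=\psi$.

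When two pairs coincide, the identification may be needed for point (2). For $n=2$, $A_o=\Id$ and $B_o=0$, the deformation $\ed-\ed(z\Lambda)$ is conjugate, by a permutation matrix, to its pull-back under $u^1\leftrightarrow u^2$.

\end{document}
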